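\documentclass[10pt]{article}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the third moment of $L\big(\tfrac12,\chi_d\big)$ over rational function fields:\\ a proof without sieving}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Diaconu's theorem that the cubic moment of quadratic Dirichlet $L$-functions over $\mathbb{F}_q(T)$, taken over the monic square-free polynomials of degree $D$, has a secondary term of size $q^{3D/4}$. The arithmetic input is quadratic reciprocity, together with the functional equation and the Riemann hypothesis for the individual $L$-functions. We need neither the $D_4$ Weyl group multiple Dirichlet series nor a sieve. The argument also lowers the error term from $O(q^{(2/3+\eps)D})$ to $O(q^{(1/2+\eps)D})$.
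\end{abstract}

\tableofcontents

\section{Introduction}

{\bf Statement of the main results.} Fix a prime power $q\equiv 1 \pmod 4$. Each monic square-free $d\in\mathbb{F}_q[T]$ defines a quadratic character $\chi_d=(d/\,\cdot\,)$, and the cubic moments of the central values in this family are the Taylor coefficients of
\[
\mathscr{W}(\xi)=\sum_{d\ \text{monic, square-free}} L\big(\tfrac12,\chi_d\big)^3\,\xi^{\deg d}.
\]
Diaconu \cite{Dia} continued this function to $|\xi|<q^{-2/3}$ and found four simple poles on the circle $|\xi|=q^{-3/4}$. We prove his theorem by a shorter route, and on a larger disk. For $\omega=\pm1$ put
\begin{align*}
\Gamma_\omega(w)&=(1+w^2)^4+\omega\, w(1+w^2)(1+6w^2+w^4)+(1+\omega)\,w^2(3+7w^2+3w^4),\\
P(\tau)&=(1-\tau)^5(1+\tau)(1+4\tau+11\tau^2+10\tau^3-11\tau^4+11\tau^6-4\tau^7-\tau^8)=1+O(\tau^3),
\end{align*}
and for each fourth root of unity $\rho$ put
\[
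C_\rho=\frac{\Gamma_{\rho^2}(\rho\, q^{1/4})}{4\,(1-\rho^2\sqrt q\,)^7}\,\prod_p P\big(\rho^{2\deg p}\,|p|^{-1/2}\big).
\]
Here $p$ runs over the monic irreducibles, and $|p|=q^{\deg p}$.

\begin{thm}\label{thmA} --- The series $\mathscr{W}(\xi)$ extends meromorphically to $|\xi|<q^{-1/2}$. In this disk it has a pole of order seven at $q^{-1}$, a pole of order six at $-q^{-1}$, a simple pole at each of the four points $\rho^{-1}q^{-3/4}$, and no other pole. The principal part at $\rho^{-1}q^{-3/4}$ is $C_\rho/(1-\rho\,q^{3/4}\xi)$. The principal parts at $\pm q^{-1}$ add up to $\sum_{D\ge0}M(D)(q\xi)^D$, with $M(D)$ given by \eqref{eq:M}.
\end{thm}

\begin{thm}\label{thmB} --- For every $\eps>0$ and every integer $D\ge0$,
\[
\sum_{\substack{d\ \mathrm{monic,\ square\text{-}free}\\ \deg d=D}} L\big(\tfrac12,\chi_d\big)^3
= q^D M(D)+q^{3D/4}\sum_{\rho^4=1}C_\rho\,\rho^D+O_{\eps,q}\big(q^{(1/2+\eps)D}\big).
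\]
On each parity class, $M(D)$ is a polynomial of degree six in $D$.
\end{thm}

These are Theorems 1.1 and 1.2 of \cite{Dia} with $2/3$ replaced by $1/2$, and $\sum_\rho C_\rho\rho^D$ is the quantity called $R(D,q)$ there. One detail is made more precise. Theorem 1.1 of \cite{Dia} gives the order at both points $\pm q^{-1}$ as seven. At $-q^{-1}$ this has to be read as an upper bound, as in a footnote to Section 4 of that paper, because the leading coefficient of $M(D)$ does not depend on the parity of $D$.

\vskip5pt
{\bf Relation to previous work.} Over $\mathbb{Q}$, the third moment was first evaluated by Soundararajan \cite{Sound}. Diaconu, Goldfeld and Hoffstein \cite{DGH} predicted the secondary term, and Zhang \cite{Zha} computed it conditionally; the polynomial $P$ is his. Young \cite{Young3} over $\mathbb{Q}$, and Florea \cite{Flo} over $\mathbb{F}_q(T)$, obtained error terms with exponent $3/4+\eps$. The secondary term was then established in \cite{Dia}, and over $\mathbb{Q}$ by Diaconu and Whitehead \cite{DW}. We know of no other proofs, and of no earlier improvement of the exponent $2/3$. That there is only one secondary term was expected; see the introduction of \cite{DT}.

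The proofs in \cite{Dia} and \cite{DW} start from the Weyl group multiple Dirichlet series of type $D_4$ (see \cite{DGH}, \cite{CG}), whose local factor has a numerator of more than a hundred terms. They use functional equations for all quadratic twists of this series, a convexity bound in the twisting parameters, a recursive refinement of that bound, and a sieve leading back to square-free $d$. None of these steps occurs below, and no result of those papers is used.

Several ideas are borrowed. The reflections $\sigma_i$, the list of polar divisors, and the computation of residues through functional equations come from \cite{DGH}. Improving an exponent by iterating reciprocity and a functional equation goes back to Heath-Brown \cite{HB}. The closest model for Proposition \ref{prop:key} is Young's recursive treatment of the square-free condition \cite{Young1,Young3}. \v{C}ech \cite{Cech} works, as we do, with the uncorrected series, and derives the main terms from a single residue. He points out that to see the secondary term one would have to iterate the functional equations. What we add is a class of series in which this iteration can be carried out.

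\vskip5pt
{\bf Overview of the argument.} Shifting the three central values independently turns $\mathscr{W}$ into a series $Z_0(x_1,x_2,x_3,y)$. It has a functional equation in each $x_i$, but none in $y$. The usual remedy is to correct the Euler factors so that all functional equations hold at once. We ask for only one kind at a time.

Call a series \emph{admissible} if its Euler factors agree with those of $Z_0$ to second order. By holding the higher-order terms constant, in two different ways, we attach two new admissible series to any given one. The first has functional equations in the $x_i$, and the second has one in $y$. Cauchy's inequality carries bounds for their Taylor coefficients back to the given series.

We then bound the coefficients of $\Pi Z$ for all admissible $Z$ simultaneously, where $\Pi$ is a fixed polynomial that removes the poles. Let $N$ and $D$ be the degrees in $(x_1,x_2,x_3)$ and in $y$, and let $J$ be the degree of the modulus by which the higher-order terms twist the sum over $d$. Suppose that a bound $q^{\theta D}$ is known.
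\begin{itemize}
\item The functional equations in the $x_i$ allow us to assume $N\le 3D/2$.
\item The Riemann hypothesis disposes of the terms with $J>(1-\theta)D/2$.
\item In the remaining terms, the functional equation in $y$ replaces $D$ by $(N+J)/2\le(1-\theta/4)D$.
\end{itemize}
Thus $\theta$ improves to $\theta-\theta^2/4$, and by iteration to any positive number. No main term is evaluated along the way. The residues are computed afterwards, in Section \ref{sec:res}.

\section{Notation and preliminaries}

The letters $d,n$ denote monic square-free polynomials, $p$ denotes a monic irreducible, and $|d|=q^{\deg d}$. We put $t=q^{-1/2}$ and, for a complex number $x$,
\[
x_p=x^{\deg p}\,|p|^{-1/2}.
\]
The letter $\eps$ denotes an arbitrarily small positive number, and $\delta$ a sufficiently small one; both may change from line to line. Implied constants may depend on $q$ and $\eps$. In estimates for Euler factors, $\delta$ and the implied constants are independent of $p$ and locally uniform in the complex variables. For example, $x_p=O(|p|^{-1/2-\delta})$ for $|x|<1$.

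Let
\[
\cL(x,\chi_d)=\prod_p\big(1-x_p\,\chi_d(p)\big)^{-1}\qquad(|x|<t),
\]
so that $L(s,\chi_d)=\cL(q^{1/2-s},\chi_d)$. We use the following classical facts (see \cite{Ros}, \cite{Weil}), in which $D=\deg d$.

\emph{Reciprocity.} Since $q\equiv1\pmod4$, we have $\chi_d(n)=\chi_n(d)$.

\emph{Functional equation.} We have $\cL(x,\chi_1)=(1-x/t)^{-1}$; in particular $\prod_p(1-x_py_p)=1-xy$ for $|xy|<1$. If $d\neq1$, then $\cL(x,\chi_d)$ is a polynomial of degree $D-1$. In all cases
\begin{equation}\label{eq:fe}
\cL(x,\chi_d)=\gamma_D(x)\,x^D\,\cL(1/x,\chi_d),\qquad
\gamma_0(x)=\frac{1-tx}{x(x-t)},\quad \gamma_1(x)=\frac1x,
\end{equation}
the index of $\gamma$ being read modulo $2$.

\emph{Riemann hypothesis} (Weil). If $d\ne1$, then $\cL(x,\chi_d)$ has no zero in $|x|<1$. Taking the logarithmic derivative gives
\begin{equation}\label{eq:weil}
\sum_{\deg p=k}\chi_d(p)\ll D\,q^{k/2}.
\end{equation}

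We record one consequence of each of the last two facts. Call a polynomial $F$ \emph{$D$-reciprocal} if
\[
F(x)=G_D(x)\,x^{D+1}F(1/x),\qquad G_0(x)=\frac{x+t}{1+tx},\quad G_1(x)=\frac{x^2-t^2}{1-t^2x^2},
\]
where again the index is read modulo $2$. Equation \eqref{eq:fe} says that $(1-qx^2)\cL(x,\chi_d)$ is $D$-reciprocal. Write $F[k]$ for the coefficient of $x^k$ in $F$.

\begin{lem}\label{lem:half} --- There is a constant $K=K(q)$ such that every $D$-reciprocal polynomial $F$ has degree at most $D+1$ and satisfies
\[
\max_k|F[k]|\le K\max_{k\le D/2+K}|F[k]|.
\]
\end{lem}

\begin{proof} The degree bound holds because $G_D(0)\ne0$. The Taylor coefficients $g_j$ of $G_D$ are absolutely summable. Choose $K\ge1$ such that $\sum_j|g_j|\le K/2$ and $\sum_{j>K}|g_j|\le1/2$ for both parities. For $k>D/2+1$ we then have
\[
|F[k]|=\Big|\sum_{j\ge0}g_j\,F[D+1-k+j]\Big|\le\frac K2\max_{m\le D/2+K}|F[m]|+\frac12\max_m|F[m]|,
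\]
and the lemma follows.
\end{proof}

\begin{lem}\label{lem:RH} --- Let $d\neq1$, and let $b_p=O(|p|^{-1/2-\delta})$ depend only on $\deg p$. Suppose that $g_p=O(1)$ for $p\mid d$, and that $g_p=1+b_p\chi_d(p)+O(|p|^{-1-\delta})$ for $p\nmid d$. Then $\prod_pg_p$, taken in order of degree, converges and is $O(|d|^\eps)$. Both assertions are uniform in the sequences $(b_p)$ and $(g_p)$, given $\delta$ and the implied constants.
\end{lem}

\begin{proof} The factors with $p\mid d$ contribute $O(|d|^\eps)$ by the divisor bound. The others are $e^{b_p\chi_d(p)}\big(1+O(|p|^{-1-\delta})\big)$. By \eqref{eq:weil}, for any $k_0$,
\[
\sum_{k\ge1}\Big|\sum_{\deg p=k}b_p\chi_d(p)\Big|\ll\sum_{k\le k_0}q^{k/2}+D\sum_{k>k_0}q^{-\delta k}.
\]
Taking $k_0$ large in terms of $\eps$ shows that the left side is at most $\eps D+O(1)$.
\end{proof}

\section{Multiple Dirichlet series}

Let $\bx=(x_1,x_2,x_3)$, and let $\UU$ be the open unit polydisk in the variables $(\bx,y)$. We have $\mathscr{W}(\xi)=Z_0(\one,\sqrt q\,\xi)$, where $\one=(1,1,1)$ and
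\[
Z_0(\bx,y)=\sum_d\frac{y^{\deg d}}{\sqrt{|d|}}\,\prod_{i=1}^3\cL(x_i,\chi_d).
\]
As a function of $\chi=\chi_d(p)\in\{0,\pm1\}$, the Euler factor at $p$ of the inner product is
\[
\ell_p(\chi)=\prod_i(1-x_{i,p}\chi)^{-1}=1+h_{1,p}\,\chi+h_{2,p}\,\chi^2+\cdots,\qquad
h_{1,p}=\sum_ix_{i,p},\quad h_{2,p}=\sum_{i\le j}x_{i,p}x_{j,p}.
\]
Since $\chi^3=\chi$, every function of $\chi$ is a quadratic polynomial. We say that
\begin{equation}\label{eq:Z}
Z(\bx,y)=\sum_d\frac{y^{\deg d}}{\sqrt{|d|}}\,\prod_pf_p\big(\chi_d(p)\big),\qquad f_p(\chi)=a_p+b_p\chi+c_p\chi^2,
\end{equation}
is \emph{admissible} if $a_p,b_p,c_p$ are holomorphic functions on $\UU$, depend on $p$ only through $\deg p$, and satisfy
\begin{equation}\label{eq:adm}
a_p=1+O(|p|^{-1-\delta}),\qquad b_p=h_{1,p}+O(|p|^{-3/2-\delta}),\qquad c_p=h_{2,p}+O(|p|^{-2-\delta})
\end{equation}
on $\UU$. A family of such series is admissible if, on each compact subset of $\UU$, the same $\delta$ and the same implied constants serve for all its members. An admissible series converges absolutely for $|x_i|,|y|<t$.

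The series $Z_0$ is admissible. Moreover, errors of the shape allowed in \eqref{eq:adm} keep that shape when multiplied by $x_{i,p}\chi$, hence also when multiplied by $\ell_p(\chi)^{\pm1}$. So \eqref{eq:adm} is equivalent to
\begin{equation}\label{eq:phi}
\phi_p(\chi):=f_p(\chi)/\ell_p(\chi)=1+O(|p|^{-1-\delta})+O(|p|^{-3/2-\delta})\,\chi+O(|p|^{-2-\delta})\,\chi^2.
\end{equation}

\begin{lem}\label{lem:swap} --- Put $e_p=a_p(1-y_p^2)+c_p$. For $|x_i|,|y|<t$, the admissible series \eqref{eq:Z} equals
\[
\sum_n\cL(y,\chi_n)\,\prod_{p\mid n}b_p\,\prod_{p\nmid n}\big(e_p-c_p\,y_p\,\chi_n(p)\big).
\]
\end{lem}

\begin{proof} Expanding the product and applying reciprocity gives
\[
Z=\sum_{d,n}\chi_d(n)\prod_{p\mid d}a_py_p\prod_{p\mid n}b_p\prod_{p\nmid dn}(a_p+c_p)
=\sum_n\prod_{p\mid n}b_p\prod_{p\nmid n}\big(a_p+c_p+a_py_p\chi_n(p)\big).
\]
For $\chi=\pm1$ we have $(a_p+c_p+a_py_p\chi)(1-y_p\chi)=e_p-c_py_p\chi$.
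\end{proof}

For $S\subset\{1,2,3\}$ let $x_S=\prod_{i\in S}x_i$. Define
\[
\Pi(\bx,y)=\prod_m(1-q\,m^2),
\]
where $m$ runs over the twelve monomials $x_i$, $x_Sy$ and $x_1x_2x_3y^2$. The next theorem is proved in Section \ref{sec:est}.

\begin{thm}\label{thm:cont} --- If $Z$ is admissible, then $\Pi Z$ extends holomorphically to $\UU$. In an admissible family, these extensions are uniformly bounded on compact sets.
\end{thm}

\subsection{Functional equations}

Let $Z$ be admissible and let $u\in\UU$. Our first auxiliary series is obtained by replacing $\phi_p$ with its value at $u$:
\[
A_u(\bx,y)=\sum_d\frac{y^{\deg d}}{\sqrt{|d|}}\,\prod_i\cL(x_i,\chi_d)\,\prod_p\phi_p\big(\chi_d(p);u\big).
\]
For the second we do the same with $e_p$, $b_p-h_{1,p}$ and $c_p-h_{2,p}$, and we insert a variable $z$ to restore homogeneity. Put
\[
\tilde b_p=h_{1,p}(\bx)+z^{\deg p}\,(b_p-h_{1,p})(u),\qquad
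\tilde c_p=h_{2,p}(\bx)+z^{2\deg p}\,(c_p-h_{2,p})(u),\qquad
\tilde a_p=\frac{e_p(u)-\tilde c_p}{1-y_p^2}.
\]
Then $\tilde b_p$ and $\tilde c_p$ are homogeneous polynomials in $(\bx,z)$, of degrees $\deg p$ and $2\deg p$. Let $B_u(\bx,y,z)$ be the series \eqref{eq:Z} with the factors $\tilde f_p(\chi)=\tilde a_p+\tilde b_p\chi+\tilde c_p\chi^2$.

By \eqref{eq:phi}, \eqref{eq:adm} and $e_p=1+O(|p|^{-1-\delta})$, \emph{the series $A_u$ and $B_u(\cdot,\cdot,z)$ form admissible families} when $Z$ runs over an admissible family, $u$ over a compact subset of $\UU$, and $|z|\le1+\delta$. For $u$ near the origin we clearly have
\begin{equation}\label{eq:diag}
Z(u)=A_u(u)=B_u(u,1).
\end{equation}
Also, by Lemma \ref{lem:swap},
\begin{equation}\label{eq:B}
B_u(\bx,y,z)=\sum_n\cL(y,\chi_n)\,\prod_{p\mid n}\tilde b_p\,\prod_{p\nmid n}\big(e_p(u)-\tilde c_p\,y_p\,\chi_n(p)\big).
\end{equation}

Consider the involutions
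\[
\sigma_i:(x_i,y)\mapsto(1/x_i,\,x_iy)\quad(i=1,2,3),\qquad
\sigma_4:(\bx,y,z)\mapsto(y\bx,\,1/y,\,yz).
\]
Among the twelve monomials, $\sigma_i$ permutes those other than $x_i$, and $\sigma_4$ permutes those other than $y$. Note also that $\sigma_4$ fixes $\tilde c_py_p$.

\begin{lem}\label{lem:sym} --- The coefficient of $y^D$ in $\Pi A_u$ is a polynomial which is $D$-reciprocal in each $x_i$. The coefficient in $\Pi B_u$ of a monomial of degree $k$ in $(\bx,z)$ is a $k$-reciprocal polynomial in $y$.
\end{lem}

\begin{proof} If $F$ is $D$-reciprocal, $j$ is even, and $\pi$ is a polynomial with $\pi(x)=x^j\pi(1/x)$, then $\pi F$ is $(D+j)$-reciprocal. The polynomial $\Pi/(1-qx_i^2)$ is even in $y$ and fixed by $\sigma_i$, so its coefficient of $y^j$ is such a $\pi(x_i)$. Since $(1-qx_i^2)\cL(x_i,\chi_d)$ is $(\deg d)$-reciprocal, the first assertion follows.

The second follows in the same way from \eqref{eq:B}. The product over $p\mid n$ is homogeneous of degree $\deg n$ in $(\bx,z)$ and does not involve $y$. Both $\Pi/(1-qy^2)$ and the product over $p\nmid n$ are even in $(\bx,z)$ and fixed by $\sigma_4$.
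\end{proof}

For the residues we shall need these symmetries as formulas. Let $\bx^S$ be obtained from $\bx$ by inverting the $x_i$ with $i\in S$, and put $\gamma_{D,S}=\prod_{i\in S}\gamma_D(x_i)$. Applying \eqref{eq:fe} term by term, we get
\begin{align}
A_u(\bx,y)&=\tfrac12\sum_\pm(\gamma_{0,S}\pm\gamma_{1,S})\,A_u(\bx^S,\pm x_Sy),\label{eq:feA}\\
B_u(\bx,y,z)&=\tfrac12\sum_\pm\big(\gamma_0(y)\pm\gamma_1(y)\big)\,B_u(\pm y\bx,\,1/y,\,\pm yz).\label{eq:feB}
\end{align}
For now these are identities of power series, in $y$ and in $(\bx,z)$ respectively, whose coefficients are rational functions of the remaining variables.

\section{Estimates}\label{sec:est}

For a power series $F(\bx,y)$, let $\|F\|_{N,D}$ be the largest absolute value of its coefficients of total degree at most $N$ in $\bx$ and degree at most $D$ in $y$. Let $H(\theta)$ be the statement that, in every admissible family and for every $\eps>0$,
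\[
\|\Pi Z\|_{N,D}\ll q^{\theta D+\eps(N+D)}\qquad(N,D\ge0).
\]
Theorem \ref{thm:cont} amounts to $H(\theta)$ for all $\theta>0$. Throughout this section, implied constants are uniform as $Z$ runs over an admissible family and $u$ over a compact subset of $\UU$.

\begin{lem}\label{lem:transfer} --- Let $F_u$ denote either $\Pi A_u$ or $\Pi B_u(\cdot,\cdot,1)$. Then
\[
\|\Pi Z\|_{N,D}\ll q^{\eps(N+D)}\sup_u\|F_u\|_{N,D},
\]
where $u$ runs over the torus on which all four coordinates have modulus $q^{-\eps}$.
\end{lem}

\begin{proof} Write $F_u(v)=\sum_\mu\kappa_\mu(u)v^\mu$ in multi-index notation. Each $\kappa_\mu$ is holomorphic on $\UU$. By \eqref{eq:diag}, the coefficient of $u^{\mu'}$ in $\Pi Z$ is the sum, over $\mu\le\mu'$, of the coefficient of $u^{\mu'-\mu}$ in $\kappa_\mu$. By Cauchy's inequality, the latter is at most $q^{\eps|\mu'-\mu|}\sup_u|\kappa_\mu(u)|$ in absolute value.
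\end{proof}

From now on write $\Pi B_u=\sum_{j\ge0}B_{u,j}(\bx,y)\,z^j$.

\begin{lem}\label{lem:tail} --- We have $\|B_{u,j}\|_{N,D}\ll q^{\eps(N+D)}\big(q^{D/2-j}+q^{-j/2}\big)$. Consequently $H(\tfrac12)$ holds.
\end{lem}

\begin{proof} We use the expression \eqref{eq:Z} of $B_u$. For $(\bx,y)\in\UU$ and $|z|\le q$, we have
\[
\tilde a_p,\ \tilde c_p=O(1),\qquad\tilde b_p=O(|p|^{-1/2-\delta}),\qquad
\tilde a_p+\tilde c_p=\frac{e_p(u)-\tilde c_py_p^2}{1-y_p^2}=1+O(|p|^{-1-\delta}).
\]
By Lemma \ref{lem:RH}, the sum over $d\ne1$ is therefore holomorphic and locally bounded for $|x_i|<1$, $|y|<t$, $|z|\le q$.

For $|z|\le\sqrt q$ we have $\tilde b_p=h_{1,p}+O(|p|^{-1-\delta})$. The term $d=1$ is then $\prod_i(1-x_i/t)^{-1}$ times a product that converges absolutely on $\UU$, and its poles are cancelled by $\Pi$.

Cauchy's inequality, applied to these two parts, gives the two terms of the bound. Summing over $j$ and applying Lemma \ref{lem:transfer} gives $H(\frac12)$.
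\end{proof}

\begin{prop}\label{prop:key} --- If $0<\theta\le\frac12$, then $H(\theta)$ implies $H(\theta-\theta^2/4)$.
\end{prop}

\begin{proof} We first use the symmetry in $y$. The hypothesis applies to the family $B_u(\cdot,\cdot,z)$ with $|z|=1$. Integrating over this circle shows that its bound holds for $B_{u,j}$, uniformly in $j$. By Lemmas \ref{lem:sym} and \ref{lem:half}, for every $D$,
\[
\|B_{u,j}\|_{N,D}\le K\,\|B_{u,j}\|_{N,\,(N+j)/2+K}\ll q^{(\theta/2+\eps)(N+j)}.
\]
Let $J\ge0$. Use this bound for $j\le J$ and Lemma \ref{lem:tail} for $j>J$, sum over $j$, and apply Lemma \ref{lem:transfer}. We find that, in every admissible family,
\begin{equation}\label{eq:step}
\|\Pi Z\|_{N,D}\ll q^{\eps(N+D+J)}\big(q^{\theta(N+J)/2}+q^{D/2-J}\big).
\end{equation}

Next we use the symmetries in $\bx$. Apply Lemmas \ref{lem:sym} and \ref{lem:half} to $x_1,x_2,x_3$ in turn, and then apply \eqref{eq:step} to the family $A_u$, with $J=(1-\theta)D/2$. For every $N$ this gives
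\[
\|\Pi A_u\|_{N,D}\le K^3\,\|\Pi A_u\|_{3D/2+3K,\,D}\ll q^{\eps D}\big(q^{\theta(1-\theta/4)D}+q^{\theta D/2}\big).
\]
The first term dominates, and Lemma \ref{lem:transfer} transfers the bound to $\Pi Z$.
\end{proof}

Starting from $\frac12$, the iterates of $\theta\mapsto\theta-\theta^2/4$ decrease to $0$. This proves Theorem \ref{thm:cont}.

\section{Poles and residues}\label{sec:res}

By Theorem \ref{thm:cont}, the identity \eqref{eq:diag}, multiplied by $\Pi$, holds throughout $\UU$. Theorem \ref{thm:cont} and the degree bounds supplied by Lemmas \ref{lem:sym} and \ref{lem:half} also show that the Taylor series of $\Pi A_u$ converges on
\[
\Omega=\Big\{(\bx,y):\ |y|\prod_i\max(1,|x_i|)<1\Big\},
\]
and that the Taylor series of $\Pi B_u$ converges on
\[
\Omega'=\big\{(\bx,y,z):\ |x_i|,\,|x_iy|<1,\quad |z|,\,|zy|<1+\delta\big\}.
\]
Hence \eqref{eq:feA} and \eqref{eq:feB} are identities of meromorphic functions on $\Omega$ and $\Omega'$ respectively. Note that $Z_0$ is itself of the form $A_u$, with $\phi_p=1$.

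For a function $g$ on $\{0,\pm1\}$ put
\[
\langle g\rangle_p=\Big(1-\frac1{|p|}\Big)\Big(\frac{g(1)+g(-1)}2+\frac{g(0)}{|p|}\Big).
\]
With $\phi_p$ evaluated at $u$, let
\begin{equation}\label{eq:R}
\cR(\bx)=\prod_{i\le j}\frac1{1-x_ix_j}\,\prod_p\Big(\langle\phi_p\ell_p\rangle_p\prod_{i\le j}(1-x_{i,p}x_{j,p})\Big).
\end{equation}
The Euler product converges absolutely for $|x_i|<q^{1/4}$, since there $\langle\phi_p\ell_p\rangle_p=1+h_{2,p}+O(|p|^{-1-\delta})$.

\begin{lem}\label{lem:resA} --- Let $\omega=\pm1$. On the hypersurface $x_Sy=\omega t$, where the coordinates of $\bx^S$ have modulus less than $q^{1/6}$, we have the identity of meromorphic functions
\[
(1-q\,x_S^2y^2)\,A_u(\bx,y)=(\gamma_{0,S}+\omega\,\gamma_{1,S})\,\cR(\bx^S).
\]
\end{lem}

\begin{proof} By \eqref{eq:feA} we may assume that $S$ is empty, and by analytic continuation that $|x_i|<t^2$. Apply Lemma \ref{lem:swap} to $A_u$, whose factors are $f_p=\phi_p\ell_p$. Now $b_p=O(|p|^{-3/2-\delta})$, and trivially $\cL(y,\chi_n)\ll|n|^{1/2}$ for $n\ne1$ and $|y|\le1$. So the sum over $n\ne1$ is holomorphic in $|y|<1$. The term $n=1$ is $(1-y/t)^{-1}\prod_p(e_p-c_py_p)$, and at $y=t$ we have $e_p-c_py_p=\langle f_p\rangle_p$. Thus $(1-qy^2)A_u$ equals $2\cR(\bx)$ at $y=t$ and vanishes at $y=-t$.
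\end{proof}

In the rest of this section we set $x_1=x_2=x_3=x$, and write $Z(x,y)$ and $B_u(x,y,z)$. Let $Z$ be admissible, and let $u=(x,y)$ satisfy $|x|,|y|<1$ and $x^3y=\omega t$. The only factor of $\Pi$ that vanishes at $u$ is $1-qx^6y^2$. By \eqref{eq:diag} and Lemma \ref{lem:resA}, at this point
\begin{equation}\label{eq:resZ}
(1-qx^6y^2)\,Z(x,y)=\frac{\gamma_0(x)^3+\omega\,\gamma_1(x)^3}{(1-x^{-2})^6\,(1-y^2)}\,\prod_pE_p,
\end{equation}
where
\[
E_p=(1-\nu^2)^6\,(1-y_p^2)\,\Big\langle f_p(\chi)\Big(\frac{1-x_p\chi}{1-\nu\chi}\Big)^{3}\Big\rangle_p,\qquad\nu=(1/x)_p.
\]
We have multiplied and divided by $\prod_p(1-y_p^2)=1-y^2$. This will allow us to cross the circle $|y|=1$.

\begin{prop}\label{prop:res} --- Let $\rho^4=1$ and $w=\rho\,q^{1/4}$. Then $(1-wy)\,Z_0(\one,y)$ takes the value $C_\rho$ at $y=1/w$.
\end{prop}

\begin{proof} Put $\omega=\rho^2$. Take a real $r<1$ close to $1$, and let $s=r^{-3/2}/w$. Then $u=(r,s)$ lies in $\UU$, and $r^3s^2=\omega t$. Let $B_u$ be the series attached to $Z_0$. We compute the residue of $Z_0$ at $u$ and then let $r\to1$.

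\emph{Step 1: continuation of \eqref{eq:resZ}.} Let $z=\pm s$. On either curve $x^3y=\pm t$, formula \eqref{eq:resZ} holds for $B_u(\cdot,\cdot,z)$, with the corresponding sign, when $|x|,|y|<1$. We claim that it persists on the whole annulus $|rs|\le|x|<1$ of the curve.

On this annulus $|xy|\le r$ and $|zy|\le1$, so we stay inside $\Omega'$ and the left side is meromorphic. Also $|y|\le1/|s|<q^{1/4}$ and $|1/x|\le1/|rs|<q^{1/4}$, so $y_p$ and $\nu$ are $O(|p|^{-1/4-\delta})$. It follows that
\[
\tilde f_p(\chi)(1-x_p\chi)^3=1+y_p^2+O(|p|^{-1-\delta}),\qquad\text{and hence}\qquad E_p=1+O(|p|^{-1-\delta}).
\]
The right side is therefore holomorphic near the annulus, and the claim follows.

\emph{Step 2: the functional equation.} By \eqref{eq:diag} and \eqref{eq:feB}, the residue at $u$ is a combination of those of $B_u$ at the two points $(\pm rs,1/s,\pm s)$. They lie on $x^3y=\pm\omega t$ and are covered by Step 1, and no other factor of $\Pi$ vanishes there. They give the same $E_p$, because the change of sign only replaces $\chi$ by $(-1)^{\deg p}\chi$. Thus
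\begin{equation}\label{eq:resu}
(1-qx^6y^4)\,Z_0(x,y)\Big|_{(r,s)}
=\frac{\frac12\sum_\pm\big(\gamma_0(s)\pm\gamma_1(s)\big)\big(\gamma_0(\pm rs)^3+\omega\,\gamma_1(rs)^3\big)}{\big(1-(rs)^{-2}\big)^6\,(1-s^{-2})}\,\prod_pE_p,
\end{equation}
where $E_p$ is formed from $\tilde f_p$ at $(x,y,z)=(rs,1/s,s)$.

Put $X=r^{\deg p}$ and $\tau=\omega^{\deg p}|p|^{-1/2}$. At that point we have $\nu^2=\tau X$, $x_p=\tau^2/\nu$ and $y_p^2=\tau X^3$. The factor of $Z_0$ at $u$ is $(1-r_p\chi)^{-3}$, with $r_p^2=\tau^2X^2$. By homogeneity, $\tilde b_p$ and $\tilde c_p$ are its coefficients $b_p$ and $c_p$ multiplied by $s^{\deg p}$ and $s^{2\deg p}=\tau/X^3$. Explicitly,
\[
c_p=\frac{1+3\tau^2X^2}{(1-\tau^2X^2)^3}-1,\qquad
\tilde c_p=\frac{\tau c_p}{X^3},\qquad
\tilde b_p=\frac{x_p\,(3+\tau^2X^2)}{(1-\tau^2X^2)^3},\qquad
\tilde a_p=\frac{1-\tau^3X^{-3}+c_p-\tilde c_p}{1-\tau X^3}.
\]

\emph{Step 3: the limit $r\to1$.} Suppose that $q^{-1/24}\le r\le1$, so that $1\le X^{-3}\le|p|^{1/8}$, and let $\approx$ denote equality up to $O(|p|^{-9/8})$, uniformly in $r$. Since $|x_p|=|p|^{-3/4}X^{-1/2}$, the last display gives
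\[
\tilde f_p(\chi)(1-x_p\chi)^3\approx\tilde a_p\approx\frac{1+6\tau^2X^2}{1-\tau X^3},
\qquad\text{while}\qquad
\big\langle(1-\nu\chi)^{-3}\big\rangle_p\approx\frac{1+3\tau X}{(1-\tau X)^3}.
\]
Hence $E_p\approx(1+6\tau^2X^2)(1+3\tau X)(1-\tau X)^3\approx1$, and the product in \eqref{eq:resu} converges uniformly in $r$. The function $(1-qx^6y^4)Z_0$ is holomorphic at the point $(1,1/w)$ of $\Omega$. We may therefore set $r=1$ in \eqref{eq:resu}.

Now $\nu^2=\tau$ and $x_p=\nu^3$, so that $(1-x_p\chi)/(1-\nu\chi)=1+\nu\chi+\tau\chi^2$. Also $\tilde a_p=1+\tau+\tau^2+c_p$. Therefore
\begin{align*}
\frac{E_p}{(1-\tau)^7(1-\tau^2)}
&=(\tilde a_p+\tilde c_p)(1+\tau)(1+5\tau+\tau^2)+\nu\,\tilde b_p\,(3+7\tau+3\tau^2)+\tau^2\tilde a_p\\
&=\frac{1+4\tau+10\tau^2+6\tau^3}{(1-\tau)^3}+\tau^2(1+\tau)(1+6\tau+\tau^2),
\end{align*}
which says that $E_p=P(\tau)$. Since $t=\omega/w^2$, we have $\gamma_0(\pm1/w)=1\pm\omega w+w^2$ and $\gamma_1(1/w)=w$. The numerator in \eqref{eq:resu} becomes
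\[
\tfrac12\sum_\pm(1+\omega w+w^2\pm w)\big((1\pm\omega w+w^2)^3+\omega w^3\big)=\Gamma_\omega(w),
\]
and the denominator becomes $(1-\omega\sqrt q\,)^7$. Finally, $(1-qy^4)/(1-wy)$ equals $4$ at $y=1/w$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}

The function $\Pi Z_0$ is holomorphic on $\Omega$, which contains $\{\one\}\times\{|y|<1\}$, and
\[
\Pi(\one,\sqrt q\,\xi)=(1-q)^3\,(1-q^2\xi^2)^8\,(1-q^3\xi^4).
\]
Hence $\mathscr{W}$ is meromorphic in $|\xi|<q^{-1/2}$. Its only possible poles are $\pm q^{-1}$ and the four points $\rho^{-1}q^{-3/4}$, and the latter are at most simple. Their principal parts are given by Proposition \ref{prop:res}.

The polynomials $\Gamma_\omega$ and $P$ are monic, with integer coefficients and constant term $1$, so their roots are algebraic units. The numbers $\rho\,q^{1/4}$ and $\pm|p|^{-1/2}$ are not units. Thus $C_\rho\ne0$, and all four poles are present.

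It remains to treat $\xi=\pm q^{-1}$, that is, $y=\pm t$. Let $\cR$ be the function \eqref{eq:R} with $\phi_p=1$. Integrate $-Z_0(\bx,y)\,y^{-D-1}/2\pi i$ over two small fixed circles about $y=\pm t$. The result is holomorphic in $\bx$ near $\one$. At $\bx=\one$ it is the coefficient of $y^D$ in the sum of the two principal parts. For generic $\bx$ the enclosed poles $y=\pm t/x_S$ are simple, and Lemma \ref{lem:resA} evaluates the integral as $q^{D/2}\sum_S\gamma_{D,S}\,x_S^D\,\cR(\bx^S)$. So the principal parts of $\mathscr{W}$ at $\pm q^{-1}$ add up to $\sum_DM(D)(q\xi)^D$, where
\begin{equation}\label{eq:M}
M(D)=\lim_{\bx\to\one}\ \sum_{S\subset\{1,2,3\}}\cR(\bx^S)\prod_{i\in S}\gamma_D(x_i)\,x_i^D.
\end{equation}
This has the shape predicted in \cite{CFKRS} and \cite{AK}.

To find the orders of the two poles, take $x_j=e^{-j\alpha}$. Then $M(D)$ is the constant term of the Laurent expansion of the sum at $\alpha=0$. Each $\cR(\bx^S)$ has a pole of order six there, and
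\[
\gamma_D(e^{-\alpha})=e^{\lambda_D\alpha}\big(1+O(\alpha^2)\big),\qquad\lambda_0=\frac2{1-t},\quad\lambda_1=1.
\]
Let $V(k)$ be the constant term of $\sum_S\cR(\bx^S)\,x_S^k$, a polynomial in $k$ of degree at most six. On each parity class, $M(D)$ is $V(D-\lambda_D)$ plus a polynomial of degree at most four. Grouping each $S$ with its complement, we see that the coefficient of $k^6$ in $V$ is
\[
\frac{\cR_0}{6!}\Big(\frac{6^6}{2880}-\frac{1+5^6}{480}+\frac{2^6+4^6}{192}-\frac{2\cdot3^6}{288}\Big)=\frac{\cR_0}{2880},
\]
where $\cR_0>0$ is the value at $\bx=\one$ of the Euler product in \eqref{eq:R}. Since $\lambda_0\ne\lambda_1$, it follows that
\[
M(D)=M_+(D)+(-1)^DM_-(D)
\]
with polynomials $M_+$ and $M_-$ of degrees exactly six and five. The poles at $q^{-1}$ and $-q^{-1}$ therefore have orders seven and six. \qed

\section{Proof of Theorem \ref{thmB}}

By Theorem \ref{thmA}, the difference between $\mathscr{W}(\xi)$ and the sum of its six principal parts is holomorphic in $|\xi|<q^{-1/2}$. By Cauchy's inequality, its coefficient of $\xi^D$ is $O(q^{(1/2+\eps)D})$. The coefficient of $\xi^D$ in the sum of the principal parts is $q^DM(D)+q^{3D/4}\sum_\rho C_\rho\rho^D$, and the degree of $M$ was found above. \qed

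\end{document}
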